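\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb,hyperref}
\usepackage[margin=2.3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}

\title{Unconditional contact in finite time for rigid bodies in a three-dimensional viscous fluid with the Tresca boundary conditions}
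\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study finitely many rigid bodies moving under gravity in a three-dimensional Navier--Stokes fluid that adheres to the solids until the shear stress reaches a threshold. We prove that a contact occurs in finite time as soon as one body is not neutrally buoyant, for every threshold and for all initial data of finite energy. No symmetry is required. The only geometric hypothesis is that contacts are nondegenerate, as they are for uniformly convex bodies in a box. The result extends to a large class of nonlinear and possibly non-monotone friction laws. For a ball in a horizontal layer, we show that the contact time grows like the logarithm of the threshold. If the ball is light, we determine this time up to a bounded error.
\end{abstract}

\tableofcontents

\section{Introduction}

A ball sinking toward a flat wall in a viscous incompressible fluid never reaches it if the fluid adheres to the solid boundaries. For the Navier--Stokes system, this paradox was established in \cite{Hil} in dimension 2 and in \cite{HT09} in dimension 3; see \cite{Osc} for a survey. It disappears when adherence is replaced by the Navier slip condition. Hocking \cite{Hoc} observed this for Stokes flow, and \cite{GVHW} proves it for the full system when the ball moves along a vertical axis (see \cite{Wang} for dimension 2).

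The Navier condition makes the fluid slip under arbitrarily small shear. Under the Tresca condition, slip only starts when the shear stress reaches a threshold $\sigma$. Laws of this kind are used to fit squeeze-flow experiments \cite{SG}. It is less clear that they permit contact, since a body slows down near a wall and a slow body generates little shear. Hillairet and Takahashi \cite{HT21} raised this question. They obtained contact for a disk in a symmetric two-dimensional configuration, provided that it starts close to the wall and that its mass is large compared with the inverse of the initial distance. To our knowledge, the literature does not decide whether a body of given weight, started from an arbitrary state, has to collide. This is what is needed to conclude that threshold slip removes the paradox. We show that in dimension 3 it does, however high the threshold and however small the weight.

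\medskip

We now introduce the model. The container $\Omega\subset\R^3$ is a bounded Lipschitz domain and we set $B_0=\R^3\setminus\Omega$. The bodies $B_1,\dots,B_N$ are closures of bounded $C^\infty$ domains and have constant densities $\rho_i>0$. Their positions are described by $q\in SE(3)^N$. We denote by $\cQ$ the compact set of configurations in which $B_0,\dots,B_N$ have disjoint interiors, and by $\cQ^\circ$ the subset in which they are pairwise disjoint. The fluid has density $1$ and viscosity $\mu>0$, and it fills $\cF=\Omega\setminus\bigcup_i B_i$. Let $U_i$ be the rigid velocity field of $B_i$, with $U_0=0$. The slip velocity on $\partial B_i$ is $[u]=u-U_i$, and $n$ is the outer normal to $\cF$. With $\Sigma=2\mu D(u)-pI$, $D(u)=\frac12(\nabla u+\nabla u^\top)$ and $g>0$, the equations are
\begin{gather}
\partial_tu+u\cdot\nabla u=\div\Sigma-ge_3,\quad \div u=0\quad\text{in }\cF,\qquad [u]\cdot n=0\quad\text{on }\partial\cF,\label{NS}\\
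\int_{B_i}\rho_i(\partial_tU_i+U_i\cdot\nabla U_i+ge_3)\cdot W=-\int_{\partial B_i}\Sigma n\cdot W\qquad\text{for every rigid field $W$ and } i\geq1.\label{Newton}
\end{gather}
Let $f$ be the tangential part of $-\Sigma n$. The Tresca law is the case $k=0$ of
\begin{equation}\label{Tresca}
|f|\leq\sigma\quad\text{where }[u]=0,\qquad f=\sigma\frac{[u]}{|[u]|}+k[u]\quad\text{where }[u]\neq0 .
\end{equation}
More generally, we allow any friction law such that, on each $\partial B_i$,
\begin{equation}\label{law}
\big|f-k_i[u]\big|\leq\sigma\max(1,|[u]|)^\theta,\qquad f\cdot[u]\geq\varphi(|[u]|),\qquad \varphi(s)\geq c_0\min(s,s^2),
\end{equation}
for some constants $\sigma,c_0>0$, $k_i\geq0$, $\theta\in[0,1)$ and some continuous function $\varphi$. This covers \eqref{Tresca}, with $\theta=0$ and $\varphi(s)=\sigma s+ks^2$. It also covers thresholds that vary in space and time, non-monotone laws, and sublinear power laws.

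We extend $u$ by $U_i$ in $B_i$, and we write $\rho$ for the density in $\Omega$. Let $\cV(q)$ be the space of fields that are rigid in each body, are $H^1$ and divergence-free in $\cF$, and satisfy $[u]\cdot n=0$. We set $U=(U_1,\dots,U_N)$ and
\[
\|u\|^2=\|u\|_{H^1(\cF)}^2+|U|^2,\qquad
\fa(u,w)=2\mu\int_\cF D(u):D(w)+\sum_{i=0}^Nk_i\int_{\partial B_i}[u]\cdot[w].
\]
The energy and the dissipation are
\[
E=\frac12\int_\Omega\rho|u|^2+P(q),\qquad \cD=2\mu\int_\cF|D(u)|^2+\int_{\partial\cF}\varphi(|[u]|),
\]
where $P(q)=g\int_\Omega(\rho-1)x_3+\text{const}$ is normalized by $\min_\cQ P=0$.

A \emph{weak solution on $[0,T)$ with energy at most $E_0$} consists of a Lipschitz path $q:[0,T)\to\cQ^\circ$ and of fields $u(t)\in\cV(q(t))$ whose rigid parts are the velocities of the bodies, with $\|u\|\in L^2_{\rm loc}([0,T))$. We require the energy inequality
\begin{equation}\label{nrj}
E(t)+\int_0^t\cD\leq E_0\quad\text{for a.e. }t,
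\end{equation}
and, in the sense of distributions on $(0,T)$,
\begin{equation}\label{weak}
\left|\frac{\dd}{\dd t}\int_\Omega\rho u\cdot w-\int_\Omega\rho u\cdot(\partial_tw+u\cdot\nabla w)+\fa(u,w)+g\int_\Omega(\rho-1)w\cdot e_3\right|
\leq\sigma\int_{\partial\cF}\max(1,|[u]|)^\theta\,|[w]| .
\end{equation}
Here $w(t)\in\cV(q(t))$ is any field that is locally Lipschitz in $(t,x)$ up to the boundary, separately in the fluid and in each body, and derivatives are taken separately in these regions. One obtains \eqref{weak} by multiplying \eqref{NS} by $w$ and using \eqref{Newton} and \eqref{law}. For the Tresca law it follows from the usual variational inequality by the triangle inequality, as in \cite{HT21}. A solution is \emph{maximal} if either $T=\infty$, or $T<\infty$ and there is a contact at time $T$, that is, $q(T^-)\notin\cQ^\circ$.

For one body, weak solutions are constructed in \cite{GVH} for the Navier law and in \cite{BSMT} for the Tresca law. We neither prove nor use an existence theorem: our results concern every solution in the above sense.

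A contact point between two solids is called \emph{nondegenerate} if both boundaries are smooth near it and the thickness of the gap, as a function on the common tangent plane, has a positive definite Hessian there. We introduce the hypothesis
\begin{equation}\tag{ND}\label{ND}
\text{all contact points of all configurations in $\cQ$ are nondegenerate.}
\end{equation}
It holds for uniformly convex bodies in a convex polyhedron. It also holds for such bodies in a smooth container whose principal curvatures are smaller than theirs. Our main result is the following.

\begin{Theorem}\label{T1}
Assume \eqref{law} and $\rho_1\neq1$, and let $E_0>0$ be arbitrary.
\begin{itemize}
\item[(i)] Under \eqref{ND}, there is a constant $C$, independent of $\sigma$, such that every weak solution on $[0,T)$ with energy at most $E_0$ satisfies $T\leq C(1+\sigma)^2$. In particular, every maximal solution ends with a contact in finite time.
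\item[(ii)] For arbitrary shapes, if a weak solution is defined on $[0,\infty)$, then every accumulation point of $q(t)$ as $t\to\infty$ has a degenerate contact.
\end{itemize}
\end{Theorem}

Flat faces do obstruct contact (Remark \ref{Rflat}). The theorem says nothing about the motion after the first contact.

The no-slip condition corresponds formally to $\sigma=\infty$, so one expects the contact time to diverge with $\sigma$. Our second result gives the rate. We consider one ball of radius $1$ and density $\rho_1>1$ in the periodic layer $\Omega=(\R/L_0\mathbb Z)^2\times(0,L)$, with $L_0,L>2$. We denote by $h$ its distance to the floor and by $F=\frac{4\pi}3(\rho_1-1)g$ its apparent weight. We also use the energy inequality in its strong form:
\begin{equation}\label{snrj}
E(t_2)+\int_{t_1}^{t_2}\cD\leq E(t_1)\quad\text{for a.e. }t_1<t_2 .
\end{equation}

\begin{Theorem}\label{T2}
Consider the law \eqref{Tresca} with $k\geq0$ fixed, and let $h^0\in(0,L-2)$ and $E_0>0$. There are $C$ and $\sigma_0$ such that, for $\sigma\geq\sigma_0$, every maximal solution with $h(0)=h^0$ and energy at most $E_0$ that satisfies \eqref{snrj} touches the floor at a time $T$ with
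\[
C^{-1}\ln\sigma\leq T\leq C\ln\sigma .
\]
Moreover, there is $F_0>0$, depending only on $L_0,L,\mu,\rho_1$, such that if $F<F_0$, then
\begin{equation}\label{time}
\Big|T-\frac{12\pi\mu}{F}\ln\sigma\Big|\leq C .
\end{equation}
\end{Theorem}

Formula \eqref{time} has a simple reading. Without slip, $h$ decays like $e^{-Ft/(6\pi\mu)}$ and the wall stress grows like $h^{-1/2}$. The threshold is reached when $h\sim\sigma^{-2}$, and contact follows within a bounded time.

\medskip

As in \cite{Hil,HT09,GVHW,HT21}, the proofs insert in \eqref{weak} a test function that mimics the flow squeezed out of the gap. At distance $r$ from the contact point, this flow slips at a speed of order $r/(h+r^2)$. In dimension 2, its integral produces the friction $|\ln h|$ that has to be overcome in \cite{HT21}. In dimension 3 the integral is bounded. We use a test function that slips only for $r\lesssim\eps$ and adheres elsewhere. Its friction is $O(\sigma\eps)$, which any weight exceeds if $\eps$ is small. Its viscous energy still diverges like $|\ln h|$. To handle this without symmetry, we give it a self-similar profile for which the divergent term is a time derivative, up to bounded errors.

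Section 2 contains a Korn inequality that is uniform up to contact, and it deduces Theorem \ref{T1} from an integral inequality. This inequality is established in Section 3. Theorem \ref{T2} is proved in Section 4.

\section{Main steps in the proof of Theorem \ref{T1}}

The argument is local in the configuration space. In this section and the next, we fix $q_*\in\cQ$ whose contacts are all nondegenerate, and we consider configurations $q\in\cQ^\circ$ in a small neighborhood $\cU$ of $q_*$. The constants $C$ and the symbols $O(\cdot)$ are independent of $q$ and $\sigma$. We fix a smooth function $\eta:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[4,\infty)$.

\subsection{A Korn inequality up to contact}

Nondegenerate contacts are isolated, so $q_*$ has finitely many, possibly none. We label them by an index $\alpha$, which is omitted when we look at one of them. Let $B_-$ and $B_+$ be the two solids that touch, with $B_+=B_1$ if $B_1$ is one of them.

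The signed distance to $B_-$, restricted to $\partial B_+$, has a nondegenerate minimum at the contact point. By the implicit function theorem, this local minimum persists for $q\in\cU$, and its location and its value $h=h_\alpha(q)$ are smooth in $q$. We place the origin at the projection of the minimizer on $\partial B_-$, with the $z$-axis along the common normal. This gives direct orthonormal coordinates $(y,z)\in\R^2\times\R$ that depend smoothly on $q$. Set $r=|y|$. For a small $r_*>0$, the fluid in the cylinder $\{r<4r_*,\ |z|<4r_*\}$ is the region $\zeta_-(y)<z<\zeta_+(y)$. The functions $\zeta_-$ and $\zeta_+-h$ are smooth in $(q,y)$ and are $O(r^2)$. We write
\[
H=\zeta_+-\zeta_-=h+G+O(r^3),\qquad G=\tfrac12Ky\cdot y,\qquad \ell=(h+r^2)^{1/2},
\]
where $K=K(q)$ is positive definite. Taking $r_*$ small, and then $\cU$ small, we may assume that the cylinders are disjoint and that
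\[
0<h\leq r_*^2/16,\qquad C^{-1}\ell^2\leq H\leq C\ell^2,\qquad |\nabla\zeta_\pm|\leq Cr .
\]
The gap is $\cG(\varrho)=\{r<\varrho,\ \zeta_-<z<\zeta_+\}$, and $\cG=\cG(r_*)$.

In these coordinates we write $u=(u',u_z)$. We denote by $u_\pm(y)$ the traces on $z=\zeta_\pm$, by $\bar u(y)$ the average across the gap, and we set $m(y)=(\int_{\zeta_-}^{\zeta_+}|\nabla u|^2\dd z)^{1/2}$. The Cauchy--Schwarz inequality and differentiation of $H\bar u$ give
\begin{equation}\label{avg}
|u-\bar u|+|u_\pm-\bar u|\leq C\ell m,\qquad
\int_{\zeta_-}^{\zeta_+}\nabla_yu\,\dd z=H\nabla\bar u+O(\ell^2m),\qquad|\nabla\bar u|\leq Cm/\ell .
\end{equation}
For $u\in\cV(q)$, let $\dot h$ be the $z$-component of $U_+-U_-$ on the axis $y=0$. This is the derivative of $h(q)$ when the bodies move with velocity $U$. Integrating $\div u=0$ across the gap and using $[u]\cdot n=0$, we find
\begin{equation}\label{mass}
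\div(H\bar u')=-\dot h+O(r|U|).
\end{equation}

\begin{Lemma}\label{LHardy}
If $v\in H^1(\cG(4r_*))$ vanishes for $r\geq3r_*$, then
\begin{equation}\label{Hardy}
\|\bar v\|_{L^2(\dd y)}+\|v_\pm\|_{L^2(\dd y)}+\|v/\ell\|_{L^2}\leq C\|\nabla v\|_{L^2},
\end{equation}
where $C$ stays bounded when $r_*$ is decreased. For $u\in\cV(q)$, the same three norms on $\cG(2r_*)$ are bounded by $C\|u\|$, and
\begin{equation}\label{hdot}
|\dot h|\,|\ln h|^{1/2}\leq C\|u\| .
\end{equation}
\end{Lemma}

\begin{proof}
From $2\int|\bar v|^2=-\int y\cdot\nabla|\bar v|^2$ we get $\|\bar v\|_{L^2}\leq\|r\nabla\bar v\|_{L^2}$. Then \eqref{Hardy} follows from \eqref{avg}, and the bounds on $u$ follow by truncation. Finally, we multiply \eqref{mass} by $\eta(r^2/r_*^2)\ell^{-2}$ and integrate by parts. The integral of this function is comparable to $|\ln h|$, so
\[
|\dot h||\ln h|\leq C|U|+C\int_{r<2r_*}|\bar u|\,\ell^{-1}\dd y\leq C\|u\|\,|\ln h|^{1/2}. \qedhere
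\]
\end{proof}

The next proof uses the curvature of the boundary in the same way as \cite[Section 2.1]{HT21}.

\begin{Proposition}\label{PKorn}
If $r_*$ and $\cU$ are small enough, every $u\in\cV(q)$ satisfies
\begin{equation}\label{Korn}
\|u\|^2\leq C\Big(\|D(u)\|_{L^2(\cF)}^2+\|u\|_{L^2(\Omega)}\|[u]\|_{L^1(\partial\cF)}\Big).
\end{equation}
\end{Proposition}

\begin{proof}
We first show that
\begin{equation}\label{Korn1}
\|u\|\leq C\big(\|D(u)\|_{L^2(\cF)}+\|u\|_{L^2(\Omega)}\big).
\end{equation}
In a gap, let $v=\eta(r^2/r_*^2)u$. Two integrations by parts (see \cite[Theorem 3.1.1.1]{Gri}) give
\[
2\int|D(v)|^2=\int|\nabla v|^2+\int(\div v)^2+\int_{z=\zeta_\pm}\Big(2v_\tau\cdot\nabla_\tau(v\cdot n)-(v\cdot n)^2\div_\tau n-(\partial_{v_\tau}n)\cdot v_\tau\Big),
\]
where $\tau$ denotes tangential parts. On the walls, $v\cdot n=\eta(r^2/r_*^2)\,U_\pm\cdot n$. By \eqref{Hardy}, the first two boundary terms are therefore at most $C(r_*)|U|(|U|+\|\nabla v\|_{L^2})$ in absolute value. The contribution of the last one is
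\[
\int\Big(\nabla^2\zeta_+(0)v_+'\cdot v_+'-\nabla^2\zeta_-(0)v_-'\cdot v_-'\Big)\dd y+O(r_*)\int\big(|v_+|^2+|v_-|^2\big)\dd y .
\]
By \eqref{avg}, $\|v_+-v_-\|_{L^2}\leq Cr_*\|\nabla v\|_{L^2}$. Hence this contribution is at least
\[
\int Kv_+'\cdot v_+'\,\dd y-Cr_*\|\nabla v\|_{L^2}^2\geq-Cr_*\|\nabla v\|_{L^2}^2,
\]
with $C$ independent of $r_*$. We fix $r_*$ so that $Cr_*\leq1/2$ and obtain $\|\nabla v\|_{L^2}\leq C(\|D(v)\|_{L^2}+|U|)$.

The rest of the fluid is covered by finitely many fixed balls whose doubles meet at most one solid for all $q\in\cU$. On each ball, we truncate $u$ and apply the classical Korn inequality in the complement of that solid. Its constant does not depend on the position of the solid. Since $|U|\leq C\|u\|_{L^2(\Omega)}$, this proves \eqref{Korn1}.

We next claim that, for $\cU$ small enough,
\begin{equation}\label{Korn2}
\|u\|\leq C\big(\|D(u)\|_{L^2(\cF)}+\|[u]\|_{L^1(\partial\cF)}\big).
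\end{equation}
Otherwise there are $q_j\to q_*$ and $u_j\in\cV(q_j)$ with $\|u_j\|=1$ for which the right-hand side tends to $0$. Along a subsequence, the rigid parts converge. In a small ball away from the contact points, we compose $u_j$ with the rigid motion that brings the solid meeting this ball to its position in $q_*$. Along a further subsequence, the resulting fields converge weakly in $H^1$ on the fluid side, and strongly in $L^2$ together with their traces. By Lemma \ref{LHardy}, $\int_{\cG(\varrho)}|u_j|^2\leq C(h(q_j)+\varrho^2)$, so nothing concentrates at the contact points. Thus $u_j\to u$ in $L^2(\Omega)$, and $u\neq0$ by \eqref{Korn1}.

The limit has no jump across the solid boundaries. Extended by $0$ to $B_0$, it is therefore $H^1_{\rm loc}$ outside the finite set of contact points, with $D(u)=0$. So it is a rigid field that vanishes on $B_0$, and $u=0$. This contradiction proves \eqref{Korn2}.

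We multiply \eqref{Korn2} by $\|u\|_{L^2(\Omega)}$ and use Young's inequality. This bounds $\|u\|_{L^2(\Omega)}^2$ by the right-hand side of \eqref{Korn}, and \eqref{Korn1} concludes the proof.
\end{proof}

For a weak solution, \eqref{law} gives $\|[u]\|_{L^1}\leq C(\cD+\cD^{1/2})$ and \eqref{nrj} gives $\|u\|_{L^2(\Omega)}\leq C\sqrt{E_0}$. Consequently,
\begin{equation}\label{coer}
\|u(t)\|^2\leq C\big(1+\sqrt{E_0}\big)\cD(t)\qquad\text{for a.e. $t$ such that }q(t)\in\cU .
\end{equation}

\subsection{Final step of the proof of Theorem \ref{T1}}

Let $F=g|\rho_1-1||B_1|>0$. The following lemma, proved in Section 3, says that a nearly quiescent fluid cannot support this force for long, however thin the gaps are.

\begin{Lemma}\label{Lkey}
There is $C^*$, independent of $\sigma$, such that for every weak solution and almost all $t_1<t_2$ with $q([t_1,t_2])\subset\cU$,
\begin{equation}\label{key}
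F(t_2-t_1)\leq C^*\sum_{j=1,2}\Big(\|u(t_j)\|_{L^2(\Omega)}+\sum_\alpha h_\alpha(t_j)|\ln h_\alpha(t_j)|\Big)+C^*(1+\sigma)\int_{t_1}^{t_2}\big(\|u\|+\|u\|^2\big)\dd t .
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{T1}]
Since $h_\alpha(q_*)=0$, we can shrink $\cU$ so that $2C^*\sum_\alpha h_\alpha|\ln h_\alpha|\leq F/6$ on $\cU\cap\cQ^\circ$. Let $\cU'\Subset\cU$ be a smaller neighborhood of $q_*$. We claim that there is $\delta>0$, depending on $q_*$ and $E_0$ but not on $\sigma$, such that
\begin{equation}\label{cost}
q(t)\in\cU'\ \text{ and }\ t+1<T\quad\Longrightarrow\quad\int_t^{t+1}\cD\geq\frac{\delta^2}{(1+\sigma)^2}.
\end{equation}
Suppose that the conclusion fails. By \eqref{coer}, the integral of $\|u\|^2$ from $t$ up to time $t+1$, or up to the exit time from $\cU$ if this comes first, is at most $C\delta^2(1+\sigma)^{-2}$. The displacement of the bodies is then at most $C\delta$. Hence, for $\delta$ small, $q$ stays in $\cU$ on $[t,t+1]$. We can choose $t_1\in(t,t+\frac13)$ and $t_2\in(t+\frac23,t+1)$ for which \eqref{key} holds and $\|u(t_j)\|\leq C\delta$. We obtain $F/3\leq F/6+C\delta$, which is false for $\delta$ small. This proves \eqref{cost}.

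By \eqref{nrj}, $\int_0^T\cD\leq E_0$. If $T=\infty$, then \eqref{cost} shows that $q_*$ is not an accumulation point of $q(t)$, which is (ii). Under \eqref{ND}, finitely many neighborhoods $\cU'$ cover $\cQ$. With the smallest of the corresponding $\delta$, every unit time interval dissipates at least $\delta^2(1+\sigma)^{-2}$. Hence $T\leq1+E_0\delta^{-2}(1+\sigma)^2$, which is (i).
\end{proof}

\begin{Remark}\label{Rflat}
A flat face that stays parallel to a flat floor, at height $h$ above it, never touches it. Indeed, let $\phi(y)$ be a bump function of integral $1$ supported under the face. Using $\div u=0$ and $\partial_zu'=2D_{yz}(u)-\nabla_yu_z$, and integrating over the gap, we get
\[
\dot h=\int u'\cdot\nabla\phi=h\int u'(y,0)\cdot\nabla\phi\,\dd y+\int(h-z)\big(2D_{yz}(u)\cdot\nabla\phi+u_z\Delta\phi\big).
\]
Since $|u_z|\leq\int_0^h|D_{zz}(u)|\dd z$, this gives $|\dot h|\leq Ch(\cD+\cD^{1/2})$. So $\ln h$ is bounded on bounded time intervals.
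\end{Remark}

\section{Proof of Lemma \ref{Lkey}}

The test function translates $B_1$ with velocity $\xi=\operatorname{sgn}(\rho_1-1)e_3$ and keeps the other bodies at rest. In this section, only the contacts that involve $B_1$ play a role. For such a contact, we write $\xi=(\xi',\xi_z)$ in the local coordinates, and we let $\kappa=k_++k_-$ be the sum of the coefficients $k_i$ of the two solids.

We begin with the self-similar profile. For a planar field $v$, set $S(v)=2\mu\big(D(v)+(\div v)I\big)$. We use $\nabla^\perp=(-\partial_2,\partial_1)$.

\begin{Lemma}\label{Lprofile}
There are functions $\psi$ and $\Pi$, smooth in $(K,y)$ for $K$ positive definite and $y\neq0$, and homogeneous in $y$ of degrees $2$ and $-2$, such that $V=(-y/2+\nabla^\perp\psi)/G$ satisfies
\begin{equation}\label{profile}
-\div\big(G\,S(V)\big)+\kappa V+G\nabla\Pi=0\quad\text{in }\R^2\setminus\{0\}.
\end{equation}
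\end{Lemma}

\begin{proof}
Set
\[
\mathcal Av=G^{-1}\big(-\div(G\,S(v))+\kappa v\big),\qquad v_\psi=G^{-1}\nabla^\perp\psi,\qquad\mathcal L\psi=-\curl\mathcal Av_\psi .
\]
The principal part of $\mathcal L$ is $\mu G^{-1}\Delta^2$. For $\psi=r^2\phi(\vartheta)$ in polar coordinates, we have $\mathcal L\psi=r^{-4}\mathcal L_0\phi$. Here $\mathcal L_0$ is a fourth-order differential operator on the circle, with positive leading coefficient and with coefficients smooth in $(K,\vartheta)$. If $\tilde\psi=r^2\tilde\phi(\vartheta)$, then
\[
\int_0^{2\pi}\tilde\phi\,\mathcal L_0\phi\,\dd\vartheta=\int_{0<\ln r<1}\tilde\psi\,\mathcal L\psi\,\dd y=\int_{0<\ln r<1}\big(G\,S(v_\psi):\nabla v_{\tilde\psi}+\kappa\,v_\psi\cdot v_{\tilde\psi}\big)\dd y .
\]
The boundary terms on the two circles cancel, because they are fluxes of vector fields that are homogeneous of degree $-1$. Thus $\mathcal L_0$ is symmetric.

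If $\mathcal L_0\phi=0$, then $D(v_\psi)=0$. A rigid field that is homogeneous of degree $-1$ vanishes, so $\phi=0$. By the Fredholm alternative, $\mathcal L_0$ is an isomorphism from $H^{j+4}(\mathbb S^1)$ onto $H^j(\mathbb S^1)$ for every $j$, and its inverse is smooth in $K$.

We can therefore solve $\mathcal L\psi=\curl\mathcal A(-y/(2G))$ with $\psi$ homogeneous of degree $2$. Then $\mathcal AV$ is curl-free and homogeneous of degree $-3$. It follows that $\Pi=\frac12\,y\cdot\mathcal AV$ satisfies $\nabla\Pi=-\mathcal AV$.
\end{proof}

We now build the test function. For $\Psi(y,z)\in\R^2$, the field
\[
\mathcal C\Psi=(\partial_z\Psi,-\div_y\Psi)=\curl(\Psi_2,-\Psi_1,0)
\]
is divergence-free. Its flux through the graphs is determined by the traces $\Psi_\pm$ of $\Psi$:
\begin{equation}\label{flux}
\mathcal C\Psi\cdot(-\nabla\zeta_\pm,1)=-\div\Psi_\pm\quad\text{on }z=\zeta_\pm .
\end{equation}
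Let $0<\eps\leq r_*/2$. We introduce the cut-off functions and the vertical profiles
\[
\beta=\big(1-\eta(r^2/h)\big)\,\eta(4r^2/r_*^2),\qquad\eta_\eps=\eta(\ell^2/\eps^2),\qquad s=\frac{z-\zeta_-}{H},\qquad\Theta=3s^2-2s^3 .
\]
Note that $\beta=1$ for $2\sqrt h\leq r\leq r_*/2$, and that $\beta$ is supported in $\sqrt h\leq r\leq r_*$. We set
\[
Q=\xi_z\Big(-\frac y2+\nabla^\perp(\beta\psi)\Big)+(\zeta_+-h)\xi',\qquad\Psi_\xi=Q+(z-\zeta_+)\xi' .
\]
Then $\mathcal C\Psi_\xi=\xi$ and $-\div Q=\xi\cdot(-\nabla\zeta_+,1)$. In $\cG(2r_*)$, we define
\begin{equation}\label{defw}
w=\mathcal C\Psi,\qquad\Psi=\eta_\eps\,sQ+(1-\eta_\eps)\,\Theta\,\Psi_\xi .
\end{equation}
We have $\Psi_-=0$ and $\Psi_+=Q$. By \eqref{flux}, $w$ has the normal trace of $0$ on the lower wall and that of $\xi$ on the upper wall. The gradient of $\Theta$ vanishes on both walls, so the tangential traces also match where $\ell\geq2\eps$.

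For $r\geq r_*$, we have $w=\curl(\Theta A_\alpha)$, where $A_\alpha$ is an affine field with $\curl A_\alpha=\xi$. The difference $A_\alpha-\frac12\xi\times x$ is the gradient of a quadratic polynomial. Truncating these polynomials, we obtain a field $A$, smooth in $(q,x)$, with $\curl A=\xi$ and $A=A_\alpha$ on each $\cG_\alpha(3r_*)$.

Next, let $\chi$ be equal to $\Theta$ in the gaps $\cG_\alpha(2r_*)$. Outside the gaps $\cG_\alpha(3r_*)$, let it be a smooth function of the distance to $B_1$ that equals $1$ near $B_1$ and vanishes near the other solids. In between, we interpolate with a cut-off in $r$. Then $\chi=1$ on $\partial B_1$, $\chi=0$ on the other boundaries, and $\nabla\chi=0$ on all of them. We set
\[
w=\curl(\chi A)\ \text{ in }\cF\setminus\textstyle\bigcup_\alpha\cG_\alpha,\qquad w=\xi\ \text{ in }B_1,\qquad w=0\ \text{ in the other bodies}.
\]
This defines $w=w_q\in\cV(q)$, smooth in $(q,x)$ in the fluid for $q\in\cU\cap\cQ^\circ$. Outside the gaps $\cG_\alpha$, we have $[w]=0$, and the derivatives of $w$ in $(q,x)$ are bounded independently of $q$ and $\eps$.

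\begin{Proposition}\label{Ptest}
There are smooth functions $b_\alpha$ on $\cU$ and a constant $C$, all independent of $\eps$, with the following properties.
\begin{itemize}
\item[(a)] $\|w\|_{L^2(\Omega)}\leq C$. The slip $[w]$ is supported in the part $\{\ell\leq2\eps\}$ of the walls of the gaps, and there $|[w]|\leq C/\ell$.
\item[(b)] If $u\in\cV(q)$ and the bodies move with the velocity $U$ of $u$, then
\[
\int_\cF|u|\big(|\partial_tw|+|u||\nabla w|\big)\leq C\eps^{-1}\|u\|^2 .
\]
\item[(c)] If $u\in\cV(q)$, then
\[
\Big|\fa(u,w)-\sum_\alpha b_\alpha(q)\,\dot h_\alpha\ln h_\alpha\Big|\leq C\eps^{-1}\|u\| .
\]
\end{itemize}
\end{Proposition}

\begin{proof}
It suffices to work in one gap $\cG$. We regard the functions above as functions of $(y,z,h,q)$, with $h$ an independent variable. We write $X\in\cS^\nu$ if, in the gap and uniformly in $\eps$,
\[
|\nabla_y^{i_1}\partial_z^{i_2}\partial_h^{i_3}\nabla_q^{i_4}X|\leq C\ell^{\,\nu-i_1-2i_2-2i_3}\qquad\text{for all }i_1,\dots,i_4,
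\]
with $C$ depending on the indices. Orders add under multiplication. We have
\[
y\in\cS^1,\qquad z,\ \zeta_\pm,\ H,\ \beta\psi\in\cS^2,\qquad 1/H\in\cS^{-2},\qquad s,\ \beta,\ \eta_\eps\in\cS^0 .
\]
Hence $Q,\Psi\in\cS^1$, $w'\in\cS^{-1}$ and $w_z\in\cS^0$. Since $H\leq C\ell^2$, we also have
\begin{equation}\label{ints}
\|\ell^{-1}\|_{L^2(\cG)}\leq C,\qquad\|\ell^{-2}\|_{L^2(\cG)}\leq C|\ln h|^{1/2},\qquad\|\ell^{-3}\|_{L^2(\cG\cap\{\ell\geq\eps\})}\leq C\eps^{-1}.
\end{equation}
Property (a) follows.

Let $w^0=\mathcal C(sQ)$. Its horizontal part $Q/H$ does not depend on $z$, so
\begin{equation}\label{plug}
\partial_z(w^0)'=0,\qquad\partial_zw^0_z=-\div(Q/H),\qquad|\nabla_yw_z^0|\leq C\ell^{-1},\qquad|\nabla w^0|\leq C\ell^{-2}.
\end{equation}
The difference $w-w^0$ is supported in $\{\ell\geq\eps\}$. It is $O(\ell^{-1})$ and its gradient is $O(\ell^{-3})$. In particular, $|\nabla w|\leq C\eps^{-1}\ell^{-2}$.

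\medskip\noindent\emph{Proof of (b).}
The field $w$ depends on time through $h$, through $q$, and through the motion of the local frame. The last of these contributes $O(|U|(|w|+|\nabla w|))$. Thus
\[
|\partial_tw|\leq C\eps^{-1}|U|\,\ell^{-2}+C|\dot h|\,\ell^{-3}.
\]
By \eqref{ints}, the integral over $\cG$ in (b) is at most
\[
C\|u/\ell\|_{L^2(\cG)}\Big(\eps^{-1}|U|+|\dot h||\ln h|^{1/2}+\eps^{-1}\|u/\ell\|_{L^2(\cG)}\Big).
\]
We conclude with Lemma \ref{LHardy}.

\medskip\noindent\emph{Proof of (c).}
Let $\fa_\cG$ be the part of $\fa$ carried by $\cG$ and its two walls. By \eqref{ints} and Lemma \ref{LHardy},
\[
|\fa_\cG(u,w-w^0)|\leq C\eps^{-1}\|u\|,
\]
so it remains to compute $\fa_\cG(u,w^0)$. We measure errors with the function $\omega=\ell+h/\ell^2$, which satisfies
\begin{equation}\label{omega}
\int_{r<r_*}\omega^2\ell^{-2}\,\dd y\leq C .
\end{equation}
We claim that
\begin{gather}
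|\nabla^j(Q/H-\xi_z\beta V)|\leq C\omega\,\ell^{-1-j}\qquad(j=0,1),\label{err1}\\
\big|-\div\big(H\,S(\beta V)\big)+\kappa\beta V+H\nabla(\beta\Pi)\big|\leq C\omega\,\ell^{-1}.\label{err2}
\end{gather}
If $r\leq2\sqrt h$ or $r\geq r_*/2$, then $\omega$ is bounded below, and each term satisfies the bound separately. In the remaining region, $\beta=1$ and $|\nabla^j(H-G)|\leq C\omega\ell^{2-j}$ for $j=0,1$. There \eqref{err1} follows from
\[
\frac QH-\xi_zV=\xi_zV\,\frac{G-H}{H}+\frac{\zeta_+-h}{H}\,\xi',
\]
and \eqref{err2} follows by subtracting \eqref{profile}.

We first treat the volume term. From \eqref{plug}, $\partial_zu_z=-\div_yu'$ and \eqref{err1}, we get
\[
2\mu D(u):D(w^0)=\nabla_yu':S(Q/H)+O(|\nabla u|\,\ell^{-1})=\xi_z\nabla_yu':S(\beta V)+O(|\nabla u|\,\omega\,\ell^{-2}).
\]
By \eqref{omega}, the error has integral $O(\|u\|)$ over $\cG$. Since $S(\beta V)$ is independent of $z$ and is $O(\ell^{-2})$, \eqref{avg} gives
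\[
2\mu\int_\cG D(u):D(w^0)=\xi_z\int H\nabla\bar u':S(\beta V)\,\dd y+O(\|u\|).
\]

On each wall, $[w^0]=(\xi_z\beta V,0)+O(\omega\ell^{-1})$, $[u]=\bar u+O(\ell m+|U|)$, and the surface element is $(1+O(\ell^2))\dd y$. Using Lemma \ref{LHardy}, \eqref{omega} and $\int\ell^{-1}\dd y\leq C$, we find that the boundary terms add up to
\[
\xi_z\kappa\int\bar u'\cdot\beta V\,\dd y+O(\|u\|).
\]

We sum the two contributions and integrate by parts in $y$, using that $\beta$ has compact support. Then we apply \eqref{err2}, Lemma \ref{LHardy} and \eqref{omega}, and integrate by parts once more. This yields
\[
\fa_\cG(u,w^0)=-\xi_z\int H\bar u'\cdot\nabla(\beta\Pi)\,\dd y+O(\|u\|)=\xi_z\int\beta\Pi\,\div(H\bar u')\,\dd y+O(\|u\|).
\]
Finally, we insert \eqref{mass}. Since $\Pi$ is homogeneous of degree $-2$,
\[
\int r|\beta\Pi|\,\dd y\leq C,\qquad\int\beta\Pi\,\dd y=-\frac{\ln h}{2}\int_{|y|=1}\Pi+O(1).
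\]
This proves (c) with $b=\frac12\xi_z\int_{|y|=1}\Pi$, which is smooth in $q$.
\end{proof}

We can now take $w=w_{q(t)}$ in \eqref{weak}. In the bodies, $\partial_tw+u\cdot\nabla w=0$, and the gravity term equals $F$. By (a), H\"older's inequality and Lemma \ref{LHardy}, the right-hand side of \eqref{weak} is at most
\begin{equation}\label{friction}
C\sigma\sum_\alpha\bigg(\int_{\ell\leq2\eps}\frac{\dd y}{\ell}+\|u\|^\theta\Big(\int_{\ell\leq2\eps}\ell^{-\frac2{2-\theta}}\dd y\Big)^{1-\frac\theta2}\bigg)\leq C\sigma\big(\eps+\|u\|^\theta\eps^{1-\theta}\big)\leq C_1\sigma\big(\eps+\|u\|\big).
\end{equation}
We choose
\[
\eps=\min\Big(\frac{r_*}2,\frac F{2C_1\sigma}\Big),
\]
so that $C_1\sigma\eps\leq F/2$ and $\eps^{-1}\leq C(1+\sigma)$. With $\Lambda(h)=h\ln h-h$, we have
\[
b_\alpha\dot h_\alpha\ln h_\alpha=\frac{\dd}{\dd t}\big(b_\alpha\Lambda(h_\alpha)\big)+O(|U|).
\]
Combining \eqref{weak}, \eqref{friction}, (b) and (c), we arrive at
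\[
\frac{\dd}{\dd t}\Big(\int_\Omega\rho u\cdot w+\sum_\alpha b_\alpha\Lambda(h_\alpha)\Big)+\frac F2\leq C(1+\sigma)\big(\|u\|+\|u\|^2\big).
\]
Integrating in time and using $\|w\|_{L^2(\Omega)}\leq C$, we obtain \eqref{key}. Lemma \ref{Lkey} is proved. \qed

\section{Proof of Theorem \ref{T2}}

Sections 2 and 3 apply to the periodic layer without change, and \eqref{ND} holds. The geometry depends only on $h$, up to a horizontal translation. We may therefore take $\cU=\{h<h_*\}$ in Lemma \ref{Lkey}, for some $h_*>0$. We set
\[
\bar h=L-2,\qquad d=\min(h,\bar h-h),\qquad\gamma=\frac{F}{6\pi\mu},
\]
and we note that $P=Fh$. Constants may now depend on $h^0$ and $E_0$, but not on $\sigma$.

By \eqref{snrj}, we can take $E$ nonincreasing and right-continuous, with $\frac{\dd}{\dd t}E\leq-\cD$. Then $Fh(t)\leq E(t)$ and $\int_t^T\cD\leq E(t)$ for all $t$. We have $\|[u]\|_{L^1}\leq\cD/\sigma$. For $\sigma\geq\sqrt{E_0}$, Proposition \ref{PKorn} and the compactness of $\cQ$ thus give
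\begin{equation}\label{poinc}
\|u\|^2\leq C\cD,\qquad\lambda(E-Fh)\leq\cD,
\end{equation}
where $\lambda>0$ depends only on $L_0,L,\mu,\rho_1$. We set $F_0=6\pi\mu\lambda$, so that $F<F_0$ means $\gamma<\lambda$.

We need a second test function, which does not slip at all. It is the classical lubrication field, of the type used in \cite{HT09}. The new point is to keep track of the slip of $u$.

\begin{Lemma}\label{Lnoslip}
There are a function $\Phi\in C^1(0,\bar h)$ with $\Phi(h)=6\pi\mu\ln\frac h{\bar h-h}+O(1)$, and a function $M(t)$ with $|M|\leq C\|u\|_{L^2(\Omega)}$, such that
\begin{gather}
\Big|\frac{\dd}{\dd t}\big(M+\Phi(h)\big)+F\Big|\leq C\big(\|u\|+\|u\|^2+d^{-3/2}\|[u]\|_{L^1}\big),\label{ns1}\\
\Big|\frac{\dd M}{\dd t}+F\Big|\leq Cd^{-1/2}\big(\|u\|+\|u\|^2\big).\label{ns2}
\end{gather}
\end{Lemma}

\begin{proof}
For small $h$, let $W$ be given by the construction of Section 3 with $\xi=e_3$, and with $\psi$ and $\eta_\eps$ replaced by $0$. For $h$ close to $\bar h$, take the mirror image of this field with the opposite sign. For intermediate $h$, take any smooth divergence-free extension of $e_3$ that vanishes near the walls. Patching with a partition of unity in $h$, we get $W\in\cV(q)$ with $W=e_3$ in the ball, $[W]=0$ and $\|W\|_{L^2(\Omega)}\leq C$. With $M=\int_\Omega\rho u\cdot W$, \eqref{weak} reads
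\[
\frac{\dd M}{\dd t}+\fa(u,W)+F=\int_\cF u\cdot(\partial_tW+u\cdot\nabla W).
\]
If $d$ is bounded below, the two terms that involve $u$ and $W$ are $O(\|u\|+\|u\|^2)$. By symmetry, it suffices to consider small $h$. Then $\zeta_-=0$, $H=h+1-\sqrt{1-r^2}$, and in $\cG$,
\[
W'=-\frac{3z(H-z)}{H^3}\,y\in\cS^{-1},\qquad W_z\in\cS^0,\qquad|\nabla W|\leq C\ell^{-3},\qquad|\partial_tW|\leq C|U|\ell^{-3}.
\]
Since $\|\ell^{-3}\|_{L^2(\cG)}\leq Ch^{-1/2}$ and $\ell^{-3}\leq h^{-1/2}\ell^{-2}$, Lemma \ref{LHardy} gives \eqref{ns2}.

We turn to \eqref{ns1}. From $|u(y,z)|\leq|[u](y,0)|+C\ell m(y)$, we get
\begin{equation}\label{l3}
\int_\cG|u|\,\ell^{-3}\leq C\big(\|u\|+h^{-1/2}\|[u]\|_{L^1}\big).
\end{equation}
As $|U|\leq C$, this controls the term $u\cdot\partial_tW$. All entries of $\nabla W$ other than $\partial_zW'$ are $O(\ell^{-2})$. Moreover, $u_z$ vanishes on the floor, so $\|u_z/\ell^2\|_{L^2(\cG)}\leq C\|u\|$. Hence
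\[
\int_\cG|u\cdot(u\cdot\nabla W)|\leq C\int_\cG\big(|u|^2\ell^{-2}+|u_z||u|\ell^{-3}\big)\leq C\|u\|^2 .
\]

For the viscous term, we introduce the pressure
\[
p_W=\mu\,\eta(r^2/r_*^2)\Big(\partial_zW_z-\int_r^{r_*}\frac{6\varrho}{H(\varrho)^3}\,\dd\varrho\Big)\quad\text{in }\cG(2r_*),
\]
extended by $0$, and we set $\Sigma_W=2\mu D(W)-p_WI$. Since $\partial_z^2W'=6y/H^3$, we have
\[
\div\Sigma_W=\mu\big(\Delta_yW'-\nabla_y\partial_zW_z,\ \Delta_yW_z\big)=O(\ell^{-3})\quad\text{in }\cG,
\]
and $\div\Sigma_W$ is bounded elsewhere. We integrate by parts:
\[
\fa(u,W)=-\int_\cF u\cdot\div\Sigma_W+2\mu\int_{\partial\cF}[u]\cdot D(W)n+\int_{\partial B_1}U_1\cdot\Sigma_Wn .
\]
The first term is controlled by \eqref{l3}. The second is at most $Ch^{-3/2}\|[u]\|_{L^1}$. On the cap of the ball that borders $\cG$, the traction $\Sigma_Wn$ is axisymmetric and has no azimuthal component. Its resultant is therefore vertical, and its torque about the center vanishes. So the third term is $R(h)\dot h+O(|U|)$, where
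\begin{align*}
R(h)&=\int_{r<r_*}\Big(-p_W+2\mu\partial_zW_z-\mu(\partial_zW'+\nabla_yW_z)\cdot\nabla H\Big)\Big|_{z=H}\dd y\\
&=6\pi\mu\int_0^{r_*}\frac{\varrho^3}{H(\varrho)^3}\,\dd\varrho+O(|\ln h|)=\frac{6\pi\mu}h+O(|\ln h|).
\end{align*}
We take $\Phi'(h)=R(h)$ near $0$ and $\Phi'(h)=R(\bar h-h)$ near $\bar h$, and we extend $\Phi'$ continuously in between. This gives \eqref{ns1}.
\end{proof}

\noindent{\bf Step 1: the regime of negligible slip.}
We set
\[
J(t)=\frac1\sigma\int_0^td^{-3/2}\,\cD,\qquad T_1=\sup\{t<T\ ;\ J(t)\leq1\}.
\]
We integrate \eqref{ns1} and use $\int_0^T\|u\|^2\leq C$. This gives
\begin{equation}\label{logh}
\Big|\ln\frac{h(t)}{\bar h-h(t)}+\gamma t\Big|\leq C\Big(1+\int_0^t\|u\|\Big)\qquad\text{for }t<T_1 .
\end{equation}
The right-hand side is at most $C(1+\sqrt t)$, so $h(t)\leq Ce^{-\gamma t/2}$ on $[0,T_1)$. By \eqref{poinc},
\begin{equation}\label{Eode}
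\frac{\dd E}{\dd t}+\lambda E\leq\lambda Fh .
\end{equation}
Hence $E(t)\leq Ce^{-\gamma_0t}$ on $[0,T_1)$, with $\gamma_0=\frac12\min(\gamma,\lambda)$. The integral of $\|u\|$ over $[j,j+1]\cap[0,T_1)$ is at most $CE(j)^{1/2}$, and therefore $\int_0^{T_1}\|u\|\leq C$. Returning to \eqref{logh}, we obtain
\begin{equation}\label{hexp}
C^{-1}e^{-\gamma t}\leq d(t)\leq h(t)\leq Ce^{-\gamma t}\qquad\text{for }t<T_1 .
\end{equation}
If $T_1$ is finite, there is thus no contact at time $T_1$. By maximality, $T_1<T$ and $J(T_1)=1$. Now \eqref{hexp} gives $J(t)\leq C\sigma^{-1}e^{3\gamma t/2}$ on $[0,T_1)$, so in all cases
\begin{equation}\label{low1}
T\geq T_1\geq\frac2{3\gamma}\ln\sigma-C .
\end{equation}
If $\gamma<\lambda$, then \eqref{Eode} and \eqref{hexp} give the better bound $E(t)\leq Ce^{-\gamma t}$ on $[0,T_1)$. Summing over unit intervals, we get
\[
J(t)\leq\frac C\sigma\sum_{0\leq j\leq t}e^{3\gamma j/2}E(j)\leq\frac C\sigma\,e^{\gamma t/2}.
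\]
Hence there is $C_2$ such that, for $\sigma$ large and $\gamma<\lambda$,
\begin{equation}\label{low2}
T_1>t_\sigma:=\frac2\gamma\ln\sigma-C_2,\qquad E(t_\sigma)\leq C\sigma^{-2}.
\end{equation}

\medskip\noindent{\bf Step 2: decay of the energy up to contact.}
By Step 1, there is $t_0$, independent of $\sigma$, such that $t_0<T_1$ and $E(t_0)\leq F\bar h/2$ for $\sigma$ large. On $[t_0,T)$ we then have $d=h\leq\bar h/2$, so a contact can only occur with the floor. By \eqref{ns2}, Young's inequality and \eqref{poinc},
\[
\frac{\dd}{\dd t}(hM)\leq-Fh+C\|u\|^2+C\sqrt h\,\|u\|\leq-\frac F2h+C\cD .
\]
We also have $|hM|\leq CE$. For a small $\nu>0$, the function $\tilde E=E+\nu hM$ is therefore comparable to $E$. By \eqref{poinc}, it satisfies
\[
\frac{\dd\tilde E}{\dd t}\leq-\frac12\cD-\frac{\nu F}2h\leq-c\tilde E
\]
for some $c>0$ independent of $\sigma$. Hence
\begin{equation}\label{decay}
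E(t)\leq Ce^{-ct}\qquad\text{on }[0,T).
\end{equation}

\medskip\noindent{\bf Step 3: the final approach.}
Suppose that $E(t_*)\leq C\sigma^{-2}$ for some $t_*<T$. Then $h\leq C\sigma^{-2}<h_*$ on $[t_*,T)$ for $\sigma$ large, and $\int_{t_*}^T\|u\|^2\leq C\sigma^{-2}$. Lemma \ref{Lkey} gives, for almost all $t_1<t_2$ in $(t_*,T)$,
\[
F(t_2-t_1)\leq C\big(1+\sqrt{t_2-t_1}\big).
\]
Therefore $T\leq t_*+C$.

By \eqref{decay}, this applies with $t_*=\frac2c\ln\sigma$, unless $T$ is already at most this time. Together with \eqref{low1}, this proves $C^{-1}\ln\sigma\leq T\leq C\ln\sigma$ for $\sigma$ large. If $F<F_0$, then by \eqref{low2} it applies with $t_*=t_\sigma$, and we get $t_\sigma<T\leq t_\sigma+C$. Since $2/\gamma=12\pi\mu/F$, this is \eqref{time}. Theorem \ref{T2} is proved. \qed

\end{document}
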